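# Sharp rigidity and a scalar fundamental theorem for pseudohermitian submanifolds of the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected pseudohermitian submanifold of CR dimension $m$ in the Heisenberg group $H_n$ is determined, up to a rigid motion, by its induced pseudohermitian structure whenever $n-m\le m(m+1)/2$. No nondegeneracy is assumed, and the bound is sharp for every $m$. In arbitrary codimension, the second fundamental form, normal connection and fundamental vector field in Chiu's fundamental theorem can be replaced by $O_m(n^{1/(m+1)})$ real functions. We also prove a corresponding existence theorem.

## 1. Introduction

Throughout, $(M,\theta)$ is a connected, smooth, strictly pseudoconvex pseudohermitian manifold of dimension $2m+1\ge3$, with Reeb field $T$. The Heisenberg group $H_n=\mathbb C^n\times\mathbb R$ carries the contact form $\Theta=dt+\operatorname{Im}\langle dz,z\rangle$. Hermitian forms are linear in the first variable.

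A *pseudohermitian immersion* is a smooth CR map $F=(f,t):M\to H_n$ with $F^*\Theta=\theta$. Its *codimension* is $n-m$. Two such maps are *congruent* if they differ by a rigid motion, that is, a CR automorphism of $H_n$ preserving $\Theta$. We regard $H_n$ as contained in $H_{n'}$ when $n\le n'$. Following [C], $II$ denotes the second fundamental form and $\nu=F_*T-\partial_t$ the fundamental vector field.

### Previous results

* Chiu [C, Theorem A] proved that the pseudohermitian structure, $II$, $\nu$ and the normal connection form a complete set of invariants. His Theorem B realizes such data when they satisfy the integrability conditions.
* In codimension one, Chiu [C, Theorems C, D] showed that the pseudohermitian structure alone suffices in three cases: $\nu$ is nowhere zero; $\nu\equiv0$ and $II$ is nowhere zero; or $\nu\equiv0$ and $II\equiv0$. He assumes that $M$ is simply connected.
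* Kim and Oh [KO] proved rigidity and an intrinsic embeddability criterion for nondegenerate embeddings. I rely on the account of their work in [C], which notes that they do not treat degenerate embeddings.
* When $\nu\equiv0$ for both immersions, rigidity reduces locally to Calabi's theorem [Ca].
* For CR immersions into spheres, with no contact form prescribed, Ebenfelt, Huang and Zaitsev [EHZ] proved rigidity in codimension $<m/2$.
* For semi-isometric CR immersions into $\mathbb C^n$, Son [S] proved linearity when $M$ is complete and spherical, $m\ge2$ and $n\le2m$.

### New results

For $j\ge1$ define real functions on $M$ by
$$\kappa_{2j}(F)=|T^jf|^2,\qquad \kappa_{2j+1}(F)=\operatorname{Im}\langle T^{j+1}f,T^jf\rangle .$$
Rigid motions act on $f$ by unitary maps and translations, so these are congruence invariants. The first one is $\kappa_2=|\nu|^2$. Put
$$d_k=\#\{(\alpha,l)\in\mathbb N_0^m\times\mathbb N_0:|\alpha|+2l\le k\}=\sum_{l=0}^{\lfloor k/2\rfloor}\binom{m+k-2l}{m},\qquad N_k=d_k-1 .$$
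Thus $N_2=\binom{m+2}2$, $N_3=\binom{m+3}3+m$, and $N_k\sim k^{m+1}/(2(m+1)!)$ as $k\to\infty$.

**Theorem 1.** *Let $F,G:M\to H_n$ be pseudohermitian immersions, and let $k\ge2$.*

*(a) If $n-m\le m(m+1)/2$, equivalently $n<N_2$, then $F$ and $G$ are congruent.*

*(b) If $n<N_k$, and $\kappa_j(F)=\kappa_j(G)$ for $2\le j<k$ on some nonempty open set, then $F$ and $G$ are congruent.*

*(c) For every $m$, statement (a) fails for $n=N_2$. Statement (b) fails for $n=N_k$ if $k$ is even, and for $n=N_k+1$ if $k$ is odd.*

*Statements (a) and (b) also hold for pseudohermitian immersions $f$ into the sphere $(S^{2n+1},\operatorname{Im}\langle dz,z\rangle)$, with congruence under $U(n+1)$. There the bound $n<N_k$ is sharp for all $k$ and $m$.*

For example, the pseudohermitian structure and the single function $|\nu|$ are complete invariants when $n<\binom{m+3}3+m$. For odd $k$ and target $H_n$, I do not decide the one remaining dimension $n=N_k$.

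The next theorem has no restriction on the codimension. In a unitary frame, let $R$ and $A$ be the Webster curvature and torsion. For $\xi\in\operatorname{Sym}^2T^{1,0}_pM$ put
$$R(\xi)=\sum R_{j\bar rl\bar s}\,\xi^{jl}\overline{\xi^{rs}},\qquad A(\xi)=\sum A_{jl}\xi^{jl},\qquad |\xi|^2=\sum|\xi^{jl}|^2 .$$
Define the intrinsic function
$$\mu(p)=\max_{|\xi|=1}\ \tfrac14\Big(R(\xi)+\sqrt{R(\xi)^2+8|A(\xi)|^2}\Big).$$

**Theorem 2.** *Every pseudohermitian immersion $M\to H_n$ satisfies $|\nu|^2\ge\mu$. Equality holds everywhere if $n-m\le m(m+1)/2$. In any codimension, it holds wherever $\nu$ lies in the complex span of the values of $II$. Two immersions, of arbitrary codimensions, that both attain equality on the same nonempty open set are congruent.*

In particular, an immersion of codimension at most $m(m+1)/2$ is the unique pointwise minimizer of $|\nu|$ among immersions into all Heisenberg groups, up to congruence. Theorem 2 also covers the vertical case $\nu\equiv0$ and the case where the values of $II$ span the normal space.

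Theorem 3, in §7, is an existence theorem whose data are finitely many functions. In codimension at most $m(m+1)/2$ it gives an intrinsic test with no auxiliary data. Section 8 gives applications to the settings of [S] and [EHZ].

The proofs use Calabi's idea of polarizing a squared norm. The main step is a signature computation, Lemma 2. It is related to Huang's lemma [H] and to the rank bounds of D'Angelo–Lebl [DL] and Al Helal–Lebl [AL] for real-analytic multiples of powers of a Hermitian quadric. Here we need the signature, on an arbitrary smooth strictly pseudoconvex manifold.

## 2. The null cone model

Let $V=\mathbb C\oplus\mathbb C^n\oplus\mathbb C$ carry the Hermitian form
$$\langle(a,z,b),(a',z',b')\rangle=\langle z,z'\rangle+a\bar b'+b\bar a',$$
of signature $(n+1,1)$. Let $e=(0,0,1)$. The map $(z,t)\mapsto(1,z,-\tfrac12|z|^2+it)$ identifies $H_n$, as a CR manifold, with
$$\{X\in V:\langle X,X\rangle=0,\ \langle X,e\rangle=1\},$$
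and $\langle dX,X\rangle=i\Theta$. The sphere has the same description, with $V=\mathbb C^{n+1}\oplus\mathbb C$, form $|z|^2-|a|^2$, $X=(z,1)$ and $e=(0,-1)$. In both cases the elements of $U(V)$ fixing $e$ act as rigid motions.

For either target, a pseudohermitian immersion is therefore a smooth CR map $X:M\to V$ satisfying
$$\langle X,X\rangle=0,\qquad\langle dX,X\rangle=i\theta,\tag{1}$$
and $\langle X,e\rangle=1$.

We use two elementary facts about $V$.

**(L1)** If $x\neq0$ is null and $y\perp x$, then $\langle y,y\rangle\ge0$, with equality only if $y\in\mathbb Cx$.

**(L2)** A subspace containing a negative vector is nondegenerate, and its orthogonal complement is positive definite.

## 3. Leibniz forms

Put $S=-iT$, so that $\bar S=-S$. Choose a local frame $Z_1,\dots,Z_m$ of $T^{1,0}M$ with $d\theta(Z_a,\bar Z_b)=i\delta_{ab}$.

Let $\mathcal D$ be the sheaf of complex linear differential operators on $M$. Filter it by giving weight $0$ to functions, weight $1$ to $Z_a$ and $\bar Z_a$, and weight $2$ to $S$. We have
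$$[Z_a,\bar Z_b]=\delta_{ab}S+(\text{terms of weight}\le1).$$
Every other commutator of two frame fields has smaller weight than their product.

Let $\mathcal J=\mathcal D/\mathcal D\,T^{0,1}M$. This is a left $\mathcal D$-module whose elements act on CR functions. The ordered monomials $Z^\alpha S^l\bar Z^\gamma$ form a basis of $\mathcal D$ over the smooth functions. Since $T^{0,1}M$ is involutive, those with $\gamma\ne0$ span $\mathcal D\,T^{0,1}M$. Hence $\mathcal J$ has the basis
$$D_{\alpha,l}=Z^\alpha S^l,\qquad\text{of weight }w(\alpha,l)=|\alpha|+2l .$$
Let $\mathcal J_r$ be the span of the basis elements of weight at most $r$. It is independent of the frame and has rank $d_r$. Writing $\epsilon_a$ for the $a$-th unit multi-index, the commutation rules give
$$Z_aD_{\alpha,l}\equiv D_{\alpha+\epsilon_a,l},\qquad\bar Z_aD_{\alpha,l}\equiv-\alpha_aD_{\alpha-\epsilon_a,l+1}\pmod{\mathcal J_{|\alpha|+2l}}.\tag{2}$$

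A *Leibniz form* is a Hermitian form $B$ on $\mathcal J$, sesquilinear over the smooth functions and with values in them, such that
$$L\,B(P,Q)=B(LP,Q)+B(P,\bar LQ)\tag{3}$$
for every complex vector field $L$. For $j\ge0$ set
$$\kappa_{2j}(B)=B(S^j,S^j),\qquad\kappa_{2j+1}(B)=\operatorname{Re}B(S^{j+1},S^j).$$
These functions depend real-linearly on $B$.

A CR map $X$ into a Hermitian vector space defines the Leibniz form $B_X(P,Q)=\langle PX,QX\rangle$. If $X$ satisfies (1), then $\kappa_0=0$ and $\kappa_1=1$. If $X$ represents an immersion $F$, then $B_X(P,Q)=\langle Pf,Qf\rangle$ whenever $P$ and $Q$ annihilate constants. Hence $\kappa_j(B_X)=\kappa_j(F)$ for $j\ge2$.

**Lemma 1.** *Let $B$ be a Leibniz form on an open set, with $\kappa_j(B)\equiv0$ for $0\le j<k$. Then $B(\mathcal J_r,\mathcal J_{r'})=0$ whenever $r+r'<2k$, and*
$$B(D_{\alpha,l},D_{\beta,j})=\delta_{\alpha\beta}\,\alpha!\,\kappa_k(B)\qquad\text{if }w(\alpha,l)+w(\beta,j)=2k.\tag{4}$$

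*Proof.* Suppose that $B$ vanishes identically on pairs of total weight less than $s$. This is vacuous for $s=0$. We claim that, in total weight $s$,
$$B(D_{\alpha,l},D_{\beta,j})=\delta_{\alpha\beta}\,\alpha!\,\kappa_{|\alpha|+l+j}(B).\tag{5}$$

If $\beta_a>0$, apply $\bar Z_a$ to the identity $B(D_{\alpha,l},D_{\beta-\epsilon_a,j})=0$. By (2) and (3),
$$B(D_{\alpha,l},D_{\beta,j})=\alpha_a\,B(D_{\alpha-\epsilon_a,l+1},D_{\beta-\epsilon_a,j}),$$
where the right side is zero if $\alpha_a=0$. The new pair again has total weight $s$. Iterating, we see that the left side of (5) vanishes unless $\beta\le\alpha$ componentwise. By Hermitian symmetry it vanishes unless $\alpha=\beta$. In that case it equals $\alpha!\,B(S^{l+|\alpha|},S^j)$.

Now let $s=2h$. For $a+b=h-1$, applying $S$ to $B(S^a,S^b)=0$ gives $B(S^{a+1},S^b)=B(S^a,S^{b+1})$. So all the functions $B(S^a,S^b)$ with $a+b=h$ coincide. By Hermitian symmetry their common value is real, and it is therefore $\kappa_h(B)$. This proves (5).

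If $s<2k$, the right side of (5) is zero, so the supposition holds for $s+1$. By induction it holds for $s=2k$, and then (5) is (4). ∎

**Lemma 2.** *Under the hypotheses of Lemma 1, let $k\ge1$ and suppose $\kappa_k(B)(p)>0$. Then $B_p$ is nondegenerate, of signature $(d_k,d_{k-1})$, on the span of the $D_{\alpha,l}$ with $|\alpha|+l\le k$.*

*Proof.* The index set $I=\{(\alpha,l):|\alpha|+l\le k\}$ contains all indices of weight at most $k$. It carries the involution
$$(\alpha,l)^*=(\alpha,k-|\alpha|-l),$$
and $w(u)+w(u^*)=2k$ for $u\in I$.

For $\varepsilon>0$, the matrix with entries
$$\varepsilon^{w(u)+w(v)-2k}B_p(D_u,D_v),\qquad u,v\in I,$$
is congruent to the Gram matrix in question. By Lemma 1 it converges as $\varepsilon\to0$. The limit has the entry $\alpha!\,\kappa_k(B)(p)$ in position $(u,u^*)$, where $u=(\alpha,l)$, and zeros elsewhere.

Each index of weight $k$ is fixed by the involution and contributes a positive $1\times1$ block. Each index of weight less than $k$ contributes, with its partner, a block of signature $(1,1)$. So the limit is nondegenerate of signature $(d_k,d_{k-1})$. The same holds for small $\varepsilon$. ∎

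## 4. Rigidity

The following lemma replaces real analyticity.

**Lemma 3.** *Let $X,Y:M\to V$ be smooth CR maps satisfying (1). If $B_X=B_Y$ on a nonempty open set, then $Y=gX$ on $M$ for some $g\in U(V)$. If also $\langle X,e\rangle=\langle Y,e\rangle=1$, then $g$ can be chosen to fix $e$.*

*Proof.* **Step 1: a smooth CR function on $M$ vanishing on a nonempty open set vanishes identically.**

By (1) and the contact condition, $X$ is an immersion. The complex span of $dX(T_pM)$ has dimension $m+1$. A linear projection onto it realizes a neighbourhood of $p$ as a strictly pseudoconvex hypersurface in $\mathbb C^{m+1}$.

By Lewy's extension theorem [B], a smooth CR function near $p$ extends holomorphically to a connected one-sided neighbourhood, continuously up to the hypersurface. If its boundary values vanish on an open piece, the extension is zero. Hence the interior of the zero set of a CR function on $M$ is closed. Connectedness gives the claim.

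**Step 2: polarization.**

Give $W=V\oplus V$ the Hermitian form
$$[(x,y),(x',y')]=\langle x,x'\rangle-\langle y,y'\rangle,$$
and put $\Phi=(X,Y)$. Let $W_r(p)$ be the span of all derivatives of $\Phi$ at $p$ of orders $0,\dots,r$. On the given open set these spaces are totally isotropic.

By lower semicontinuity of rank, there is a smaller nonempty connected open set $U$ on which $\dim W_r$ is constant for each $r\le\dim W+1$. For some $r\le\dim W$ we then have $W_r=W_{r+1}$ on $U$. The subbundle $W_r$ is closed under differentiation, so it is a fixed totally isotropic subspace $W'\subset W$, and $\Phi(U)\subset W'$.

Apply Step 1 to $\ell\circ\Phi$ for each linear functional $\ell$ vanishing on $W'$. We obtain $\Phi(M)\subset W'$, and so
$$\langle X(p),X(q)\rangle=\langle Y(p),Y(q)\rangle\qquad(p,q\in M).\tag{6}$$

**Step 3: construction of $g$.**

Since $\langle X,X\rangle=0$ and $\langle SX,X\rangle=1$, the span of $X(M)$ contains a negative vector. So does the span of $Y(M)$. By (L2) both spans are nondegenerate. Hence (6) shows that $X(p)\mapsto Y(p)$ defines an isometry between them. Their orthogonal complements are positive definite and have equal dimension, so this isometry extends to $V$.

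For the last assertion, adjoin $e$ to both spanning families and send $e$ to $e$. ∎

Call an immersion $X$ *$k$-free at $p$* if the $d_k$ vectors $D_{\alpha,l}X(p)$ of weight at most $k$ are linearly independent in $V/\mathbb Ce$. The name is borrowed from the theory of isometric immersions. A $k$-free immersion is $j$-free for $j\le k$. Since $\dim V/\mathbb Ce=n+1$,
$$X\text{ is }k\text{-free at some point}\ \Longrightarrow\ n\ge N_k.\tag{7}$$

**Proposition 4.** *Let $X,Y$ be noncongruent pseudohermitian immersions of $M$, both into $H_n$ or both into $S^{2n+1}$. Let $U\subset M$ be open and nonempty. Then there is a least $k\ge2$ such that $\kappa_k(X)\not\equiv\kappa_k(Y)$ on $U$. For this $k$, the immersion $X$ is $k$-free at every point of $U$ where $\kappa_k(X)>\kappa_k(Y)$.*

*Proof.* Put $B=B_X-B_Y$, so that $\kappa_0(B)=\kappa_1(B)=0$. If all $\kappa_j(B)$ vanished on $U$, then Lemmas 1 and 3 would make $X$ and $Y$ congruent. So $k$ exists, and Lemma 1 applies on $U$.

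Use $W$ and $\Phi$ as above, and put $\eta=(e,e)$. For all $P,Q\in\mathcal J$,
$$[P\Phi,Q\Phi]=B(P,Q),\qquad[P\Phi,\eta]=0,\qquad[\eta,\eta]=0 .$$

Fix $p\in U$ with $\lambda=\kappa_k(B)(p)>0$, and evaluate everything at $p$. Suppose that
$$PX=ae,\qquad P=\sum_{|\alpha|+2l\le k}c_{\alpha,l}D_{\alpha,l},\qquad a,c_{\alpha,l}\in\mathbb C .$$
We must show that $P=0$. Write $\Psi=P\Phi-a\eta=(0,y)$.

Since $k<2k$, Lemma 1 gives $[\Psi,\Phi]=B(P,1)=0$. Thus $y\perp Y$, and $\langle y,y\rangle\ge0$ by (L1). On the other hand, Lemma 1 also gives
$$-\langle y,y\rangle=[\Psi,\Psi]=B(P,P)=\lambda\sum_{|\alpha|+2l=k}\alpha!\,|c_{\alpha,l}|^2\ge0 .$$
So both sides vanish. Therefore $P\in\mathcal J_{k-1}$, and $y=bY$ for some $b\in\mathbb C$ by (L1).

Since $k\ge2$, we have $(k-1)+2<2k$. Hence
$$0=B(P,S)=[\Psi,S\Phi]=-b\langle Y,SY\rangle=-b .$$
Thus $P\Phi=a\eta$, which gives $B(P,Q)=0$ for every $Q$. The nondegeneracy in Lemma 2 forces $P=0$. ∎

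**Proof of Theorem 1(a) and (b), for both targets.** Suppose that the hypotheses of (b) hold on an open set $U$, but the immersions are not congruent. By Proposition 4, one of them is $k'$-free at some point, for some $k'\ge k$. Then (7) gives $n\ge N_{k'}\ge N_k$, a contradiction. Statement (a) is the case $k=2$. ∎

## 5. Sharpness

Let $M=S^{2m+1}\subset\mathbb C^{m+1}$ and $\theta_0=\operatorname{Im}\langle dz,z\rangle$. We use the classical homogeneous sphere maps
$$h_j(z)=\big(\sqrt{j!/\gamma!}\;z^\gamma\big)_{|\gamma|=j}\in\mathbb C^{\binom{m+j}m}.$$
They satisfy $\langle h_j(z),h_j(z')\rangle=\langle z,z'\rangle^j$. On $M$ we therefore have $|h_j|=1$ and $\langle dh_j,h_j\rangle=ij\,\theta_0$.

Fix $k\ge2$ and define
$$f^+=\bigoplus_{\substack{0\le j\le k\\k-j\text{ even}}}\sqrt{2^{1-k}\tbinom kj}\;h_j,\qquad f^-=\bigoplus_{\substack{0\le j\le k\\k-j\text{ odd}}}\sqrt{2^{1-k}\tbinom kj}\;h_j .$$
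These maps take values in $\mathbb C^{d_k}$ and $\mathbb C^{d_{k-1}}$ respectively.

Over either parity class, $\sum\binom kj=2^{k-1}$ and $\sum j\binom kj=k2^{k-2}$. Hence
$$|f^\pm|=1,\qquad\operatorname{Im}\langle df^\pm,f^\pm\rangle=\theta:=\tfrac k2\theta_0 .$$
Thus $f^\pm$ are pseudohermitian immersions of $(M,\theta)$ into $S^{2N_k+1}$. Also $(f^\pm,0)$ are pseudohermitian immersions into $H_{N_k+1}$. They are CR because the last coordinate of their lifts to $V$ is constant.

If $k$ is even, $f^+$ has a constant component, corresponding to $j=0$. Deleting it leaves the norm constant and changes neither the induced contact form nor any $\kappa_s$. Since $d_{k-1}\le N_k$, both maps then take values in $H_{N_k}$.

For the contact form $\theta$ we have $Sh_j=(2j/k)h_j$. Hence, for $s\ge2$, the functions $\kappa_s(f^\pm)$ are constants, and
$$\kappa_s(f^+)-\kappa_s(f^-)=2^{1-k}(2/k)^s\sum_{j=0}^k(-1)^{k-j}\binom kj j^s .$$
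The sum is $0$ for $s<k$ and $k!$ for $s=k$. So $\kappa_2,\dots,\kappa_{k-1}$ agree, but the immersions are not congruent on any open set. This completes the proof of Theorem 1. ∎

For $k=2$ the two maps into $H_{N_2}$ are $(z,0)$ and $(h_2(z)/\sqrt2,0)$, with $|\nu|^2=1$ and $|\nu|^2=2$. On an open hemisphere both are embeddings. So the bound in (a) is sharp even for simply connected, embedded, completely non-vertical submanifolds, the class considered in [C, Theorem D].

## 6. Proof of Theorem 2

The differential $dz$ identifies the $(1,0)$ tangent bundle of $H_n$, with its connection, with the trivial flat bundle $\mathbb C^n$. The normal space becomes the orthogonal complement of the vectors $Z_jf$. The vector $II(Z_j,Z_l)$ becomes the normal part of $Z_jZ_lf$, and $\nu$ is represented by the normal vector $Tf$.

Modulo $e$ we have $X=(1,f)$. Consequently, $F$ is $2$-free at $p$ exactly when the linear map
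$$\operatorname{Sym}^2T^{1,0}_pM\oplus\mathbb C\ni(\xi,c)\longmapsto II(\xi)+c\nu\tag{8}$$
is injective.

We compute the Gram form of (8) from the Gauss equations; compare [S, §2]. In a Darboux frame, with normal index $\sigma$, the formulas of [C, §5.1] read
$$\theta_j{}^r=\hat\theta_j{}^r+i\delta_{jr}|\nu|^2\theta,\qquad\theta_j{}^\sigma\equiv\sum_lh^\sigma_{jl}\theta^l+i\nu^\sigma\theta^{\bar j}\pmod\theta,\qquad A_{jl}=-\sum_\sigma h^\sigma_{jl}\overline{\nu^\sigma}.$$
Here $\hat\theta_j{}^r$ are the intrinsic connection forms and $h^\sigma_{jl}$ are the components of $II$.

Insert these formulas in the ambient structure equation $d\theta_j{}^r=\sum_{\gamma=1}^n\theta_j{}^\gamma\wedge\theta_\gamma{}^r$. Comparing coefficients of $\theta^l\wedge\theta^{\bar s}$ gives
$$R_{j\bar rl\bar s}=|\nu|^2(\delta_{jr}\delta_{ls}+\delta_{js}\delta_{lr})-\sum_\sigma h^\sigma_{jl}\overline{h^\sigma_{rs}} .$$
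For $|\xi|=1$, the Gram matrix of $II(\xi)$ and $\nu$ is therefore
$$\begin{pmatrix}2|\nu|^2-R(\xi)&-A(\xi)\\-\overline{A(\xi)}&|\nu|^2\end{pmatrix}.$$

This matrix is positive semidefinite. So $|\nu|^2$ is at least the larger root of $2x^2-R(\xi)x-|A(\xi)|^2$, with strict inequality exactly when the matrix is positive definite. Maximizing over the unit sphere gives $|\nu|^2\ge\mu$, with equality exactly where (8) is not injective.

The map (8) is not injective if $n-m\le m(m+1)/2$, or if $\nu$ lies in the image of $II$. Finally, two immersions attaining equality on an open set $U$ are nowhere $2$-free on $U$. By Proposition 4 they are congruent. ∎

## 7. Existence

**Lemma 5.** *For any smooth real functions $u_0,\dots,u_k$ on $M$, there is a Leibniz form $B$ with $\kappa_j(B)=u_j$ for $j\le k$. Its restriction to $\mathcal J_k$ is unique.*

*Proof.* Uniqueness follows from Lemma 1, applied with $k+1$ to the difference of two such forms.

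For existence, it suffices by induction and linearity to treat the case $u_0=\dots=u_{k-1}=0$. Let $\mathcal Z$ be the algebra generated by functions and $(1,0)$ vector fields. By involutivity it has the basis $Z^\alpha$. So $\mathcal J$ is a free left $\mathcal Z$-module with basis $S^l$, $l\ge0$. Let $\beta:\mathcal J\to C^\infty$ be the $\mathcal Z$-linear map with $\beta(S^k)=u_k$ and $\beta(S^l)=0$ for $l\ne k$.

Vector fields act on $C^\infty$-linear functionals $\gamma$ on $\mathcal J$ by
$$(L\gamma)(P)=L(\gamma(P))-\gamma(LP).$$
This is a flat connection, so it extends to an action of $\mathcal D$. By construction, $Z\beta=0$ for all $(1,0)$ fields $Z$. Hence $B_0(P,Q)=(\bar Q\beta)(P)$ is a well-defined sesquilinear form on $\mathcal J$, and it satisfies (3). In particular,
$$B_0(S^a,S^{b+1})=B_0(S^{a+1},S^b)-S\,B_0(S^a,S^b).$$
By induction on $b$, the function $B_0(S^a,S^b)$ is $0$ for $a+b<k$ and $u_k$ for $a+b=k$. The Hermitian part of $B_0$ also satisfies (3), and is the required form. ∎

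Let $\mathcal J_k^+\subset\mathcal J_k$ be the subbundle, of rank $N_k$, of operators annihilating constants. Take $u_0=0$ and $u_1=1$ in Lemma 5, and write
$$\Gamma_k=\Gamma_k[u_2,\dots,u_k]$$
for the restriction of $B$ to $\mathcal J_k^+$. It is computed from the pseudohermitian structure and the $u_j$ by differentiation and algebra. By Lemma 1,
$$\Gamma_k[u_2,\dots,u_k]=\Gamma_k[u_2,\dots,u_{k-1},0]+u_k\Pi_k,\tag{9}$$
where $\Pi_k$ is diagonal in the basis $D_{\alpha,l}$, with entries $\alpha!$ in weight $k$ and $0$ in lower weights.

**Theorem 3.** *(a) Let $M$ be simply connected, let $r\ge2$, and let $u_2,\dots,u_{r+2}$ be smooth real functions. Suppose that $\Gamma_{r+2}\ge0$ and that $\Gamma_r$ and $\Gamma_{r+2}$ have the same constant rank $n$. Then there is a pseudohermitian immersion $M\to H_n$ with $\kappa_j=u_j$ for $2\le j\le r+2$. It is unique up to congruence.*

*(b) Conversely, the functions $u_j=\kappa_j$ of any pseudohermitian immersion into $H_n$ satisfy these positivity and rank conditions, with $r=2n$ and rank at most $n$, near each point of a dense open set.*

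*(c) Let $m\le n<N_2$. Some nonempty open subset of $M$ admits a pseudohermitian immersion into $H_n$ if and only if, on some nonempty open set, the intrinsic recursion*
$$u_j(p)=\min\{\lambda\in\mathbb R:\Gamma_j[u_2,\dots,u_{j-1},\lambda]_p\ge0\},\qquad j=2,\dots,2n+2,$$
*defines smooth functions for which $\Gamma_{2n}$ and $\Gamma_{2n+2}$ have the same constant rank, at most $n$.*

*Proof.* **(a)** Let $B$ be given by Lemma 5. The quotient $E=\mathcal J^+_{r+2}/\ker\Gamma_{r+2}$ is a positive definite Hermitian bundle of rank $n$. By the rank hypothesis, the projection $\pi$ maps $\mathcal J_r^+$ onto $E$.

For $P\in\mathcal J_r^+$ define $\nabla_L\pi P=\pi(LP)$. This is well defined: if $\pi P=0$, then (3) gives $B(LP,Q)=0$ for all $Q\in\mathcal J_r^+$, so $\pi(LP)=0$. By (3), $\nabla$ is a metric connection. Hence, for all $P\in\mathcal J^+_{r+2}$ and $Q\in\mathcal J_r^+$,
$$\langle\nabla_L\pi P,\pi Q\rangle=L\,B(P,Q)-B(P,\bar LQ)=B(LP,Q).\tag{10}$$
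In particular $\langle\nabla_L\nabla_{L'}\pi P,\pi Q\rangle=B(LL'P,Q)$ for $P,Q\in\mathcal J_r^+$. So $\nabla$ is flat, and a parallel unitary frame identifies $E$ with $M\times\mathbb C^n$.

The $\mathbb C^n$-valued one-form $L\mapsto\pi L$ is closed, because $LL'-L'L-[L,L']=0$. Write it as $df$. The map $f$ is CR, since $\bar Z_a=0$ in $\mathcal J$. By (10) and induction on the length of a monomial, $Pf=\pi P$ for all $P\in\mathcal J^+_{r+2}$.

Since $\kappa_0(B)=0$ and $\kappa_1(B)=1$, Lemma 1 gives $B(L,1)=i\theta(L)$. For real vector fields $L,L'$, equation (3) then yields
$$i\,d\theta(L,L')=B(L',L)-B(L,L')=2i\operatorname{Im}\langle L'f,Lf\rangle .$$
So $\theta-\operatorname{Im}\langle df,f\rangle$ is closed. Write it as $dt$. The function $-\frac12|f|^2+it$ has differential $i\theta-\langle df,f\rangle$, so it is CR. Hence $F=(f,t)$ is a pseudohermitian immersion.

Let $X$ be its lift. The form $B_X-B$ has $\kappa_0=\kappa_1=0$ and vanishes on $\mathcal J^+_{r+2}$. Applying (4) to the pairs $(Z_1^j,Z_1^j)$ successively gives $\kappa_j(F)=u_j$ for $2\le j\le r+2$. Uniqueness follows from Theorem 1(b), because $n\le N_r<N_{r+1}$.

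**(b)** By Lemma 5, $\Gamma_s(P,Q)=\langle Pf,Qf\rangle$. So $\Gamma_s\ge0$, and its rank at $p$ is the dimension of $E_s(p)=\{Pf(p):P\in\mathcal J_s^+\}$. On a dense open set these dimensions are locally constant for all $s\le2n+2$.

Near a point of this set, the chain
$$0\ne E_2\subset E_4\subset\dots\subset E_{2n+2}\subset\mathbb C^n$$
has $E_{2j}=E_{2j+2}$ for some $1\le j\le n$. Then $E_{2j}$ is closed under differentiation, so $E_{2n}=E_{2n+2}$.

**(c)** Sufficiency follows from (a) on a small ball.

For necessity, take an immersion and work near a point of the dense open set in (b). Since $n<N_2$, there is a nowhere zero local section $P$ of $\mathcal J_2^+$ with $Pf=0$. Its part of weight $2$ is nowhere zero, because the $Z_af$ are independent.

For $j\ge2$, the operator $P_j=Z_1^{j-2}P$ annihilates $f$. By (2), its part of weight $j$ is nowhere zero, so $\Pi_j(P_j,P_j)>0$. By (9),
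$$\Gamma_j[\kappa_2,\dots,\kappa_{j-1},\lambda](P_j,P_j)=(\lambda-\kappa_j)\,\Pi_j(P_j,P_j),$$
which is negative for $\lambda<\kappa_j$. For $\lambda=\kappa_j$ the form is positive semidefinite. So the recursion produces $u_j=\kappa_j$, and (b) completes the proof. ∎

## 8. Two applications

The first concerns the semi-isometric maps of [S]. It requires neither sphericity nor completeness.

**Corollary 6.** *Let $\omega=i\sum dz_a\wedge d\bar z_a$, and let $f,\tilde f:M\to\mathbb C^n$ be smooth CR maps with $f^*\omega=\tilde f^*\omega=d\theta$. If $n<\binom{m+2}2$, then $\tilde f=Uf+b$ for some $U\in U(n)$ and $b\in\mathbb C^n$. The bound is sharp.*

*Proof.* On a small ball, solve $dt=\theta-\operatorname{Im}\langle df,f\rangle$, and do the same for $\tilde f$. As in §7, this gives pseudohermitian immersions into $H_n$. Theorem 1(a) gives $\tilde f=Uf+b$ on the ball. Step 1 of Lemma 3 extends this identity to $M$, since its proof only uses local lifts. The maps $z$ and $h_2(z)/\sqrt2$ show sharpness. ∎

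The second gives a complete invariant for CR immersions into spheres in a quadratic range of codimensions. A real function is *CR pluriharmonic* if it is locally the real part of a CR function.

**Corollary 7.** *Let $F,G:M\to S^{2n+1}$ be smooth CR immersions with $n-m<m(m+1)/2$. Write $F^*\Theta=e^uG^*\Theta$, where $\Theta=\operatorname{Im}\langle dz,z\rangle$. Then $G=\phi\circ F$ for some CR automorphism $\phi$ of the sphere if and only if $u$ is CR pluriharmonic. The bound is sharp.*

*Proof.* A CR automorphism of the sphere multiplies $\Theta$ by the squared modulus of a nonvanishing CR function. This gives necessity.

Conversely, on a small connected open set write $e^u=|h|^2$ with $h$ a CR function. Then $X=(F,1)$ and $Y=h\,(G,1)$ satisfy (1) for $\theta=F^*\Theta$.

Suppose that $B_X\ne B_Y$. By Lemma 1 there is a least $k\ge2$ with $\kappa_k(B_X-B_Y)\not\equiv0$. After interchanging $X$ and $Y$ if necessary, Lemma 2 gives a positive definite subspace of dimension $d_k$ in $W=V\oplus V$. Since $W$ has signature $(n+2,n+2)$, we get $n+2\ge d_2$. This says $n-m\ge m(m+1)/2$, a contradiction.

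So $B_X=B_Y$, and Lemma 3 gives $G=\phi\circ F$ on the open set. Step 1 of that lemma, applied to the CR map $G-\phi\circ F$, extends the identity to $M$.

For sharpness, take $M=S^{2m+1}$ and $n-m=m(m+1)/2$. The map $h_2$ and the linear embedding induce $2\theta_0$ and $\theta_0$. They are inequivalent, since only the second is injective. ∎
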